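\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rqe}[thm]{Remark}
\newtheorem{coro}[thm]{Corollary}

\DeclareMathOperator{\class}{class}
\DeclareMathOperator{\mclass}{mclass}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mult}{mult}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ba}{\mathbf a}
\newcommand{\by}{\mathbf y}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}

\title[The class of caustics of hypersurfaces]{On the class of caustics by reflection and by refraction of algebraic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{caustic, class, reflection, refraction, Euclidean distance degree, pro-branch}

\begin{document}

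\begin{abstract}
Josse and P\`ene computed the class, with multiplicity, of the caustic by reflection of an arbitrary plane curve. We extend their theorem to every dimension and to every index of refraction. The hypersurface may have any singularities and any position at infinity, and the source may be any point of $\PP^n$. The formulas involve three invariants of the hypersurface and local corrections at the source. We also prove that the multiplicity equals one for a generic source and, for reflection in a normal hypersurface of degree at least three, for every finite source.
\end{abstract}

\maketitle

\section*{Introduction}

Let $n\ge2$ and write $\PP^n=\CC^n\cup H_\infty$, where $\CC^n$ carries the quadratic form $q(x)=x\cdot x=\sum x_i^2$. Light emitted at a point $S\in\PP^n$ is reflected or refracted by an irreducible hypersurface $X$, and the outgoing lines envelop a caustic. By its \emph{class} we mean the number of outgoing lines through a generic point $T$. Its \emph{class with multiplicity} is the number of light paths from $S$ to $T$ by way of $X$. In the plane these are the usual notions.

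For reflection in a generic plane curve of degree $d$ and class $d^\vee$, Chasles \cite{Chasles} found the value $2d^\vee+d$. The main theorem of Josse and P\`ene \cite{JP} gives the class with multiplicity for a plane curve with arbitrary singularities, by one formula for finite sources and another for sources at infinity. That the multiplicity is one for a generic source was proved in \cite{JPgeneric} and by Catanese \cite{Catanese}.

For refraction, the circle and the line are classical, see \cite{Cayley,Rydell}. In $\PP^3$, the degree of the caustic by reflection is studied in \cite{JPsurfaces}. Agrawal, Taguchi and Ramalingam \cite{ATR1,ATR2} showed that the reflection points on a quadric of revolution are given by an equation of degree $8$, or $6$ for a source on the axis. The analogous count for normal lines is known as the normal class or Euclidean distance degree, and has been developed in all dimensions \cite{CT,JPnormal,DHOST,Piene}.

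Our purpose is to extend the theorem of \cite{JP} to \textbf{every dimension} and \textbf{every index of refraction}, still allowing \textbf{arbitrary singularities and an arbitrary source}. Let $d_0$ be the normal class of $X$. Let $d_1$ and $d_2$ be the degrees of the hypersurfaces swept out by the normals of $X$ along a generic apparent contour and along a generic spherical section. We show that, for every $X$ and a generic source, the class is
\[
d_0+d_1\quad\text{for reflection},\qquad 2d_0+d_2\quad\text{for refraction}.
\]
The main result, Theorem~\ref{main}, says exactly how much must be subtracted to obtain the class with multiplicity at any given source. For reflection, a single formula covers finite sources and sources at infinity.

The proof starts from the fact that the normal at a point of incidence meets the line $(ST)$. This confines the problem to a curve, an idea used for quadric mirrors in \cite{GN}. That curve is a relative polar curve of the distance function, in the sense of Teissier \cite{Teissier}; such curves are applied to Euclidean distance degrees in \cite{MT}. Along it, the laws of optics can be written in terms of the critical values of the squared distance to $X$, that is, of the roots of the distance polynomial of \cite{OS}. We then count as in \cite{JP}, by removing base points with the help of Puiseux expansions.

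Section~\ref{lines} introduces the outgoing lines and the invariants $d_0,d_1,d_2$. Section~\ref{caustic} compares the class with the class with multiplicity. The formulas are stated in Section~\ref{formulas} and illustrated in Section~\ref{examples}. Section~\ref{plane} returns to plane curves, and Section~\ref{proofs} proves the main theorem. The appendix relates the corrections to Milnor numbers.

\section{Outgoing lines and normal lines}\label{lines}

Let $Q=V(q)\subset H_\infty$. We write vectors of $\mathbf V=\CC^n\oplus\CC$ as $\by=(y,y_0)$, and fix a vector $\bS$ representing $S$. If $S$ is finite, we take it as origin and set $\bS=(0,1)$. If $S\in H_\infty\setminus Q$, we choose $\bS=(s,0)$ with $q(s)=1$. For $x\in\CC^n$ put
\[
\by_x=y-y_0x,\qquad B(\by,\mathbf z)=\by_x\cdot\mathbf z_x .
\]
Thus $\by_x$ directs the line from $x$ to $[\by]$. The entries of the bilinear form $B$ span the same space of functions of $x$ as $1,x_1,\dots,x_n,q(x)$.

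Let $X\ne H_\infty$ be an irreducible hypersurface of degree $d$, and let $\eta$ be the gradient of its affine equation. Our only standing assumption is that
\[
X^\circ=\{x\in X\cap\CC^n:\ q(\eta)\ne0\}
\]
is not empty. Without it, reflection in the tangent hyperplanes is undefined. At $x\in X^\circ$ the incident vector is $v=\bS_x$, and we set $w=q(v)=B(\bS,\bS)$.

\begin{defi}
Let $\nu\in\CC^*$. An \textbf{outgoing vector} of index $\nu$ at $x\in X^\circ$ is a vector $u=\nu v+\tau\eta$ with $\tau\ne0$ and $q(u)=q(v)$. If $u\neq0$, the line $x+\CC u$ is an \textbf{outgoing line}.
\end{defi}

This is Snell's law $\sin\theta_{\rm out}=\nu\sin\theta_{\rm in}$. The condition on $\tau$ reads
\begin{equation}\label{snell}
q(\eta)\tau^2+2\nu(v\cdot\eta)\tau+(\nu^2-1)w=0,
\end{equation}
with reduced discriminant
\[
\Delta=\nu^2(v\cdot\eta)^2+(1-\nu^2)\,w\,q(\eta).
\]
If $\nu^2=1$ or $S\in Q$, one root is $0$ and the other gives the reflected line. In all other cases the two roots give the two refracted lines.

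Consider the $\PP^1$-bundle $\mathcal E^\circ$ of pairs $(x,P)\in X^\circ\times\PP^n$ such that $P$ lies on the normal to $X$ at $x$. Let $\mathcal E\supset\mathcal E^\circ$ be the closure of the graph of the two maps
\[
\gamma_1=T_xX\in(\PP^n)^\vee,\qquad \gamma_2=[1:x:q(x)]\in\PP^{n+1}.
\]
It is an irreducible projective variety of dimension $n$. The morphism $P:\mathcal E\to\PP^n$ is dominant, because it is \'etale at the points $(x,x)$ of $\mathcal E^\circ$.

\begin{defi}
Let $d_0=\deg P$. For $j=1,2$, let $\mathcal H_j=P_*\gamma_j^*A_j$, where $A_j$ is a generic hyperplane. We denote by $d_j$ the degree of the divisor $\mathcal H_j$ and by $m_j(S)$ its multiplicity at $S$.
\end{defi}

So $\mathcal H_1$ and $\mathcal H_2$ are swept out by the normals along a generic apparent contour and a generic spherical section. If $P^{-1}(S)$ is finite, then $m_1(S)=m_2(S)=0$. This holds for all $S$ outside a set of codimension at least two.

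Let $\mathcal N\subset\PP^n\times(\PP^n)^\vee$ be the conormal variety of $X$, with hyperplane classes $A$ and $A^\vee$. The polar degrees of $X$ are $\delta_i=\int_{\mathcal N}A^{n-1-i}(A^\vee)^i$. For smooth $X$ they equal $d(d-1)^i$. We call $X$ \emph{general at infinity} if
\begin{itemize}
\item no $(x,H)\in\mathcal N$ has $H=H_\infty$, or has $x\in Q$ and $H\supset T_xQ$;
\item the pairs with $x\in Q$ have codimension at least two in $\mathcal N$.
\end{itemize}
This holds if $X$ is smooth and transversal to $H_\infty$ and $Q$. By Kleiman's transversality theorem, it also holds for a generic projective transform of any hypersurface.

\begin{prop}\label{polar}
If $X$ is general at infinity, then
\[
d_0=\sum_{i=0}^{n-1}\delta_i,\qquad d_1=\sum_{i=1}^{n-1}\delta_i,\qquad d_2=2\sum_{i=0}^{n-2}\delta_i .
\]
\end{prop}

\begin{proof}
The first equality is known, and we use the same bundle as in \cite{CT,Piene}. For every $(x,H)\in\mathcal N$, the direction perpendicular to $H$ is a point of $H_\infty$ distinct from $x$. The lines joining these two points form the bundle $\PP(\mathcal O(-A)\oplus\mathcal O(-A^\vee))$ over $\mathcal N$, which is birational to $\mathcal E$. Let $Z$ be the pull-back to this bundle of the hyperplane class under $P$. The push-forward of $Z^{j+1}$ to $\mathcal N$ is the Segre class $\sum_{i=0}^jA^{j-i}(A^\vee)^i$. The system of spheres has class $2A$ and no fixed component on $\mathcal N$. Hence $d_0=Z^n$, $d_1=A^\vee Z^{n-1}$ and $d_2=2AZ^{n-1}$.
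\end{proof}

\section{Class and class with multiplicity}\label{caustic}

\begin{defi}
Let $T\in\PP^n$ be generic. We write $\class_\nu(X,S)$ for the number of outgoing lines through $T$, and $\mclass_\nu(X,S)$ for the number of pairs $(x,u)$ whose outgoing line contains $T$. If $\Delta$ vanishes identically on $X$, each pair is counted twice.
\end{defi}

For $n\ge3$, the class in this sense is also called the order of the congruence of outgoing lines; our terminology agrees with that of the normal class. Shrinking $X^\circ$ does not change these numbers, since the lines issued from a proper subvariety of $X$ do not fill $\PP^n$.

\begin{thm}\label{birational}
Let $S$ be finite, and suppose that $X$ is not a cone with vertex $S$.
\begin{enumerate}
\item $\class_1(X,S)$ is equal to $\mclass_1(X,S)$ or to half of it. The two numbers are equal if $w$ is not a square in $\CC(X)$. This is the case for every finite $S$ when $X$ is normal and $d\ge3$.
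\item If $\nu^2\ne1$ and none of $w$, $\Delta$, $w\Delta$ is a square in $\CC(X)$, then $\class_\nu(X,S)=\mclass_\nu(X,S)$.
\end{enumerate}
For every $X$ and every $\nu$, we have $\class_\nu(X,S)=\mclass_\nu(X,S)$ for generic $S$.
\end{thm}

\begin{proof}
We may assume $\mclass_\nu(X,S)>0$. Recall that $v=-x$. Over a small dense open subset of $X^\circ$, let $Y$ be the variety of triples $(x,u,r)$ with $u$ outgoing and $r^2=w$. Put
\[
e=u/r,\qquad p=x-(e\cdot x)e,\qquad \ell=\nu r+e\cdot x .
\]
The map $\pi=(e,p)$ records the oriented outgoing line. Its generic fibres correspond to the sets of pairs $(x,u)$ sharing an outgoing line. In case (2), $Y$ is irreducible. In case (1), it is irreducible unless $w$ is a square, and it then has two components exchanged by $r\mapsto-r$. Thus $\pi$ is generically finite on every component.

Since $u+\nu x$ is normal to $X$ and $q(e)=1$, we have the classical identity
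\[
d\ell=\frac{(u+\nu x)\cdot dx}{r}+x\cdot de=p\cdot de .
\]
On a given component, the difference between $\ell$ and its average over the fibres of $\pi$ therefore has zero differential. So $\ell$ is constant on the generic fibres of $\pi$ in that component. Moreover $x=p+(\ell-\nu r)e$, and $r^2=q(x)$ becomes
\begin{equation}\label{roots}
(\nu^2-1)r^2-2\nu\ell r+\ell^2+q(p)=0 .
\end{equation}

(1) Here $\ell=\tau(\eta\cdot x)/r$ is not identically zero, as $X$ is not a cone with vertex $S$. Hence \eqref{roots} determines $r$, and $\pi$ is generically injective on each component. This proves the first two assertions. If $X$ is normal, so is its homogeneous coordinate ring, by Serre's criterion. A square root of $w$ would then be a linear form on $X$. For $d\ge3$ the polynomial $q$ would itself be a square, which it is not.

(2) Suppose that $\pi$ is not generically injective. Then $Y$ has a birational involution $\iota$ which preserves $e,p,\ell$ and exchanges the roots of \eqref{roots}. It also has the involution $\jmath$ which preserves $x,r$ and exchanges the roots $\tau,\tau^*$ of \eqref{snell}. Since $\ell^2+q(p)=q(x+\nu u)=q(u+\nu x)=\tau^2q(\eta)$, we have
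\[
\zeta:=\frac{r\circ\iota}{r}=\frac{\tau^2q(\eta)}{(\nu^2-1)w}=\frac{\tau}{\tau^*}.
\]
Both involutions invert $\zeta$. So $\jmath\circ\iota$ preserves $\zeta$ and multiplies $r$ by $\zeta$. It also preserves the space $\Pi=\langle p,e\rangle=\langle x,\eta\rangle$. By \eqref{snell},
\[
\zeta+2+\zeta^{-1}=\frac{4\nu^2}{\nu^2-1}\,C,\qquad\text{where } C=\frac{(x\cdot\eta)^2}{w\,q(\eta)} .
\]
The function $C$ is not zero. It is not constant either, for otherwise $\Delta$ would be a square.

Choose a very general point of $Y$, so that $C\notin\mathbb Q$ and $\zeta$ is not a root of unity. Then $\Pi$ is a plane on which $q$ is nondegenerate. The orbit of this point gives infinitely many points of $X^\circ\cap\Pi$ with $\eta\in\Pi$ and with the same value of $C$. Their Zariski closure is not $\Pi$, since $\eta$ is not orthogonal to $\Pi$. Hence infinitely many of them lie on an irreducible curve of $\Pi$, to which $\eta$ is normal. Take coordinates with $q|_\Pi=z_1z_2$, and put $\omega_j=dz_j/z_j$ on this curve. These forms are nonzero because $\eta$ is not isotropic, and
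\[
1-C=\frac{(\omega_1+\omega_2)^2}{4\omega_1\omega_2}.
\]
So $\omega_1/\omega_2$ is constant, and comparing residues shows that it is rational. This contradicts $C\notin\mathbb Q$.

For the last assertion, we show that $w$ and, when $\nu^2\ne1$, also $\Delta$ have a simple zero on $X^\circ$ at which the other does not vanish. Fix $x\in X^\circ$ and a nonzero tangent vector $z$ at $x$, and place the source at $x+\varepsilon(\eta+z)$. If $q(z)=-q(\eta)$, then $w(x)=0$, $\Delta(x)\ne0$, and $dw=-2\varepsilon z\cdot dx\ne0$ on $T_xX$. If $q(z)=q(\eta)/(\nu^2-1)$, then $\Delta(x)=0$, $w(x)\ne0$, and
\[
d\Delta=-2\varepsilon(1-\nu^2)q(\eta)\,z\cdot dx+O(\varepsilon^2)
\]
is nonzero on $T_xX$ for small $\varepsilon\neq 0$. The existence of such a zero is a constructible condition on $S$, stable under small perturbations. It therefore holds for generic $S$.
\end{proof}

\section{Formulas for the class of the caustic}\label{formulas}

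For generic $\by\in\mathbf V$, let $x=x(\by)$ be the foot of one of the $d_0$ normals through $[\by]$. Define
\[
\rho=B(\by,\by)=q(y-y_0x),\qquad \xi=B(\by,\cdot)\in\mathbf V^\vee .
\]
The algebraic function $\rho$ is the squared distance to $X$, made homogeneous of degree two. The linear form $\xi$ is an equation of $T_xX$. As $\by_x\cdot dx=0$, we have $d\rho=2\xi$.

Now put $\by=\bS+\lambda\ba$, where the coordinates of $\ba=(a,a_0)$ are indeterminates. With a prime denoting $\partial/\partial\lambda$, we get
\begin{equation}\label{derivatives}
\partial_{\ba}\rho=2\lambda\xi,\qquad \rho'=2\xi(\ba),\qquad 2\xi(\bS)=2\rho-\lambda\rho' .
\end{equation}
The $d_0$ feet are Puiseux series in $\lambda$ with coefficients in $K=\overline{\CC(\ba)}$. We call them the \textbf{normal pro-branches} of $X$ at $S$, and write $\val$ for the valuation in $\lambda$. On each of them
\begin{equation}\label{expansion}
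\rho=\sum_{j\in\mathbb Q}c_j\lambda^j=c_k\lambda^k+c_{k'}\lambda^{k'}+\cdots,
\end{equation}
where $k<k'$ are the first two exponents that occur.

By \eqref{derivatives}, $c_j$ is homogeneous of degree $j$ in $\ba$, and the derivative of $c_{j+1}$ in the direction $\bS$ is $(2-j)c_j$. We shall use two consequences. First, a nonzero $c_j$ can belong to $\CC$ only if $j=0$. Second, if an exponent $j\ne2$ occurs, so does $j+1$. In particular $k'$ exists and $k'\le k+1$ whenever $k\ne2$. To a normal pro-branch we attach the numbers
\[
h=\begin{cases}
1-k'&\text{if }k=0\text{ and }c_0\in\CC,\\
k'&\text{if }k=1,\\
1&\text{otherwise,}
\end{cases}
\qquad\quad
h'=\begin{cases}
h&\text{if }k\le1,\\
\min(k,2)&\text{if }k>1 .
\end{cases}
\]

\begin{thm}\label{main}
Let $X\subset\PP^n$ be any irreducible hypersurface with $X^\circ\ne\emptyset$, let $S$ be any point of $\PP^n$, and let $\nu\in\CC^*$. The sums below run over the normal pro-branches of $X$ at $S$.
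\begin{enumerate}
\item \textup{(Reflection.)} If $\nu^2=1$ or $S\in Q$, then
\[
\mclass_\nu(X,S)=d_0+d_1-m_1(S)-\sum h .
\]
\item \textup{(Refraction, finite source.)} If $\nu^2\ne1$ and $S\notin H_\infty$, then
\[
\mclass_\nu(X,S)=2d_0+d_2-m_2(S)-\sum h' .
\]
In particular, this number does not depend on $\nu$.
\item \textup{(Refraction, source at infinity.)} If $\nu^2\ne1$ and $S\in H_\infty\setminus Q$, then
\[
\mclass_\nu(X,S)=2d_0+d_2-m_2(S)-\sum\min(\omega,2)-\sum_{k=0,\ c_0=1-\nu^{-2}}k'' .
\]
Here $\omega=-\min(0,\val x,\val q(x))$, and $k''$ is the least exponent in \eqref{expansion} other than $0$ and $1$.
\end{enumerate}
\end{thm}

\begin{coro}[Generic source]\label{generic}
For every $X$ and a generic source, the class is $d_0+d_1$ for reflection and $2d_0+d_2$ for refraction. If $X$ is general at infinity, these numbers are respectively
\[
M=\delta_0+2(\delta_1+\dots+\delta_{n-1}),\qquad M'=4(\delta_0+\dots+\delta_{n-2})+2\delta_{n-1}.
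\]
\end{coro}

\begin{proof}
The fibre $P^{-1}(S)$ is finite, and each branch of $\rho$ is holomorphic and nonzero at $\bS$. So $k=0$, $c_0\in\CC$ and $k'=1$, and all corrections vanish. Now apply Theorem~\ref{birational} and Proposition~\ref{polar}.
\end{proof}

\begin{coro}[Smooth hypersurfaces]\label{smooth}
Let $X$ be smooth and transversal to $H_\infty$ and $Q$, and let $S$ be any finite point. The intersection of $X\cap\CC^n$ with the isotropic cone $\{w=0\}$ has a finite set $\Sigma$ of singular points. For $x\in\Sigma$, let $\mu_x$ be its Milnor number and $\mu'_x$ that of a generic hyperplane section through $x$, with $\mu'_x=1$ if $n=2$. Put $\mu_S=0$ if $S\notin X$. Then, for $\nu^2\ne1$,
\begin{align*}
\mclass_1(X,S)&=M-\mu_S-\sum_{x\in\Sigma\setminus\{S\}}(\mu_x+\mu'_x),\\
\mclass_\nu(X,S)&=M'-\sum_{x\in\Sigma}(\mu_x+\mu'_x).
\end{align*}
If $d\ge3$, the first number is the class itself.
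\end{coro}

\begin{proof}
In the bundle used for Proposition~\ref{polar}, the normal at a point of $X\cap H_\infty$ lies in $H_\infty$. So the feet of the normals through $S$, which are the critical points of $w|_X$, form a complete subvariety of $\CC^n$, hence a finite set. It follows that $m_1(S)=m_2(S)=0$ and that every normal pro-branch tends to one of these points. We conclude with Theorem~\ref{main}, Proposition~\ref{milnor} and Theorem~\ref{birational}.
\end{proof}

\begin{rqe}
Like the theorem of \cite{JP}, Theorem~\ref{main} counts with multiplicity. For sources at infinity, and for the special finite sources left out by the criteria of Theorem~\ref{birational}, we do not determine the exact ratio of $\mclass$ to $\class$.
\end{rqe}

\section{Examples}\label{examples}

\subsection{Surfaces general at infinity}
Corollary~\ref{generic} gives the following classes in $\PP^3$.
\[
\begin{array}{|l|c|c|c|}
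\hline
X&(\delta_0,\delta_1,\delta_2)&\text{reflection}&\text{refraction}\\
\hline
\text{plane}&(1,0,0)&1&4\\
\text{smooth quadric}&(2,2,2)&10&20\\
\text{smooth cubic}&(3,6,12)&39&60\\
\text{Steiner quartic}&(4,6,3)&22&46\\
\hline
\end{array}
\]
If $X$ is smooth, each node of $X\cap\{w=0\}$ other than $S$ lowers both counts by $2$. Placing the source at a generic point of $X$ lowers them by $1$ and $2$ respectively.

\subsection{A prolate spheroid}
This surface is tangent to $Q$ at two points. The normals through a point off the axis are those of a meridian ellipse, so $d_0=4$. A generic apparent contour is a conic avoiding the two points of tangency, and its normal directions also describe a conic, so $d_1=2+2=4$. The class for reflection from a generic source is therefore $8$.

The axis is a double line of $\mathcal H_1$. For a generic source on it, $m_1(S)=2$ and all the $h$ vanish, so the count drops to $6$. These are the degrees found in \cite{ATR1,ATR2}. At a focus, two normal pro-branches have $(k,k')=(1,2)$, and $\mclass_1=8-2-4=2$. Indeed, the line joining $T$ to the other focus is then the only outgoing line through $T$, and it meets $X$ twice.

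\subsection{Descartes' elliptic lens}
Let $X$ be a non-circular ellipse and $S$ the point at infinity of its major axis. Then $d_0=d_2=4$ and $m_2(S)=0$. Two normal pro-branches have $\omega=0$. The other two have $\omega=2$, $k''=2$ and $c_0=1-\epsilon^{-2}$, where $\epsilon$ is the eccentricity. So the class with multiplicity for refraction is $8$, except when $\nu^2=\epsilon^2$, where it is $4$. At that index the refracted lines are the lines through the two foci.

\section{On the formulas of Josse and P\`ene}\label{plane}

Let $n=2$ and $d\ge2$, so that $Q$ consists of the cyclic points $I,J$. Let $g$ be the contact number of $X$ with the line at infinity. Both $\mathcal H_j$ are unions of normals, and
\[
d_1=d^\vee,\qquad d_2=2d-\mult_IX-\mult_JX .
\]
For a generic source, \cite{JP} gives the class $2d^\vee+d-g-\mult_IX-\mult_JX$. By Corollary~\ref{generic}, this is equivalent to the classical formula
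\[
d_0=d+d^\vee-g-\mult_IX-\mult_JX .
\]

Let $S$ be finite. Then $m_1(S)=m_2(S)$, and the common value is $0$ unless $X$ is a circle centred at $S$. The correction $\sum h$ comes from the branches of $X$ that meet $(IS)\cup(JS)$. For a branch of multiplicity $e$ having intersection number $i$ with this pair of lines, the correspondence with the notation of \cite{JP} is as follows.
\[
\begin{array}{|l|c|c|}
\hline
\text{centre of the branch}&\text{contribution to }\sum h&\text{total}\\
\hline
\text{not }I,J,S&\min(i,2i-2e)&2f'-q'\\
S&i-e&g'\\
I\text{ or }J&i-e&f-\mult_IX-\mult_JX\\
\hline
\end{array}
\]
For a source at infinity, the characteristic exponent that enters the term $c'(S)$ of \cite{JP} is accounted for by the case $k=1$, $h=k'$.

The next result converts the formula of \cite{JP} into one for refraction.

\begin{coro}
For an irreducible plane curve of degree $d\ge2$, any finite source and any $\nu\in\CC^*$ with $\nu^2\ne1$,
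\[
\mclass_\nu(X,S)=\mclass_1(X,S)+3d-g-2\mult_IX-2\mult_JX-\mult_SX .
\]
\end{coro}

\begin{proof}
By Theorem~\ref{main}, it suffices to show that $\sum(h'-h)=\mult_SX$. Only pro-branches with $k>1$ contribute, and by \eqref{derivatives} they tend to $S$. Consider a branch of $X$ at $S$, with $e$ and $i\ge2e$ as above. The normal at $x$ meets the line $\CC a$ at $\bar\lambda a$, where $\bar\lambda=dw/(2a\cdot dx)$ has order $i-e$. The branch thus carries $i-e$ normal pro-branches, each with $\val w=i/(i-e)\le2$. By Proposition~\ref{milnor}, they contribute $i-(i-e)=e$ in total.
\end{proof}

For a circle and a generic source this gives $6$.

\section{Proof of Theorem~\ref{main}}\label{proofs}

Let $L$ be the generic line through $S$, parametrized by $\by=\bS+\lambda\ba$. The set $P^{-1}(L\setminus\{S\})$ is a generic fibre of the composition of $P$ with the projection from $S$. It is therefore a reduced curve, each component of which meets any prescribed dense open subset of $\mathcal E$. Let $\Gamma$ be the normalization of its closure, possibly disconnected. We regard $\Gamma$ as a curve over $K$. The function $\lambda$ is nonconstant on every component and has total degree $d_0$. A point where $\lambda$ vanishes to order $e$ accounts for $e$ normal pro-branches, on which $\val=\ord/e$.

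For a vector, a matrix or a polynomial whose entries or coefficients are rational functions on $\Gamma$, we let $\ord_p$ denote the least of their orders at $p$, and similarly for $\val$.

\begin{lem}\label{degrees}
We have $-\sum_{p\in\Gamma}\ord_p\xi=d_1-m_1(S)$ and $-\sum_{p\in\Gamma}\ord_pB=d_2-m_2(S)$.
\end{lem}

\begin{proof}
The left sides are the degrees of $\gamma_1^*A_1$ and $\gamma_2^*A_2$ on $\Gamma$. For generic $A_j$, these divisors avoid the finitely many points of $\Gamma$ above $S$. By the projection formula, their degrees count the intersections of $\mathcal H_j$ with $L\setminus\{S\}$. A generic line through $S$ meets $\mathcal H_j$ at $S$ with multiplicity $m_j(S)$.
\end{proof}

We let the observer move along $L$. For a parameter $t$, put $\bT=\ba+t\bS$ and $\alpha=1-t\lambda$, so that $\by=\alpha\bS+\lambda\bT$. Define two polynomials in $t$ by
\[
G=\nu^2\lambda^2B(\bT,\bT)-\alpha^2w,\qquad R=\lambda^2B(\bT,\bT)-\alpha^2w .
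\]
Substituting $\lambda\bT=\by-\alpha\bS$ and using \eqref{derivatives}, we find
\begin{align}
R&=\rho-2\alpha\,\xi(\bS)=(\lambda\rho'-\rho)+t\lambda(2\rho-\lambda\rho'),\label{R}\\
G&=\nu^2R+(\nu^2-1)\alpha^2w=R+(\nu^2-1)\lambda^2B(\bT,\bT).\label{G}
\end{align}
In case (1) of the theorem, $G=\nu^2R$.

\begin{lem}\label{count}
We have $\mclass_\nu(X,S)=-\sum_{p\in\Gamma}\ord_pG$.
\end{lem}

\begin{proof}
Take $t$ generic, so that $T=[\bT]$ is a generic point of $\PP^n$. The line $x+\CC u$ contains $T$ exactly when $u=\kappa\bT_x$ with $\kappa\ne0$. In that case $u-\nu v$ is a nonzero normal vector if and only if the point $[\nu\bS-\kappa\bT]$ of $L\setminus\{S,T\}$ lies on the normal at $x$ and differs from $x$. In terms of the parameter $\lambda$ of this point, $\kappa=-\nu\lambda/\alpha$, and $q(u)=q(v)$ becomes $\lambda^{-2}G=0$.

So the pairs to be counted are the zeros of $\lambda^{-2}G$ among the points $(x,P)\in\mathcal E^\circ$ with $P\in L\setminus\{S,T,x\}$. At any fixed point of $\mathcal E^\circ$ with $P\in L\setminus\{S,x\}$, the polynomial $\lambda^{-2}G$ in $t$ is nonzero, since its value at $t=1/\lambda$ is $\nu^2\rho/\lambda^2\ne0$. We may thus discard any finite set of points independent of $t$. What remains are the zeros of $G$ on $\Gamma$ that move with $t$.

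In case (1), $G$ has degree at most one in $t$, so these zeros are simple for generic $t$. In cases (2) and (3), $G$ is quadratic in $\alpha$, with reduced discriminant $\nu^2\bigl(\nu^2\xi(\bS)^2+(1-\nu^2)w\rho\bigr)$. This is a nonzero multiple of $\Delta$. If $\Delta\not\equiv0$ on $X$, it is nonzero on every component of $\Gamma$, and the moving zeros are again simple by generic smoothness. If $\Delta\equiv0$, they are double, in accordance with our convention.

At a fixed point $p$, the order of $G$ for generic $t$ is $\ord_pG$. The lemma follows because a principal divisor has degree zero.
\end{proof}

Set $\Xi=\xi$ in case (1) and $\Xi=B$ in cases (2) and (3). It remains to compare the orders of $G$ and $\Xi$. We first show that the singularities of $X$ and its position at infinity cause no discrepancy away from the source.

\begin{lem}\label{away}
If $\lambda(p)\notin\{0,\infty\}$, then $\ord_pG=\ord_p\Xi$. At each of the $d_0$ points with $\lambda(p)=\infty$, the difference $\ord_pG-\ord_p\Xi$ is $-1$ in case \textup{(1)} and $-2$ in cases \textup{(2)} and \textup{(3)}.
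\end{lem}

\begin{proof}
The points with $\lambda=\infty$ lie above the generic point $[\ba]$. There $1/\lambda$ is a local parameter, $x$ is finite and $B(\ba,\ba)\ne0$. Hence $\ord_pB=0$, $\ord_p\xi=-1$ and $\ord_pG=-2$.

Now let $\lambda_0=\lambda(p)\in K^*$. The derivations $\partial_i=\partial/\partial a_i$, taken at fixed $\lambda$, extend uniquely to algebraic functions of $(\ba,\lambda)$. So they may be computed term by term on a Puiseux expansion $f=\sum f_j(\lambda-\lambda_0)^j$:
\begin{equation}\label{termwise}
\partial_if=\sum(\partial_if_j)(\lambda-\lambda_0)^j-(\partial_i\lambda_0)f' .
\end{equation}
Applied to $\rho$, this gives $\ord_p\xi\ge\min(\ord_p\rho,\ord_p\rho')$ by \eqref{derivatives}. The reverse inequality holds since $\rho=\xi(\by)$ and $\rho'=2\xi(\ba)$. By \eqref{R}, $\ord_pR=\ord_p\xi$. This settles case (1).

In the other cases, expanding $G$ in powers of $\alpha$ shows that
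\[
m:=\ord_pG=\min(\ord_p\rho,\ord_p\xi(\bS),\ord_pw)=\min(\ord_p\xi,\ord_pw).
\]
Thus $m$ is the order of the restriction of $B$ to the plane $\langle\bS,\ba\rangle$, and $m\ge\ord_pB$. This plane contains a vector $(z,0)$ with $q(z)\ne0$, on which $B$ takes the value $q(z)\in K^*$. Hence $m\le0$. We have to show that $x$ and $q(x)$ have order at least $m$. If $y_0(p)\ne0$, this follows from
\begin{equation}\label{xi}
\xi=\bigl(y-y_0x,\ y_0q(x)-x\cdot y\bigr).
\end{equation}
To treat $y_0(p)=0$, we introduce the function
\begin{equation}\label{Phi}
\Phi=\frac{\rho-q(y)}{y_0}=y_0q(x)-2x\cdot y,\qquad\text{for which}\quad \partial_{\ba}\Phi=\lambda\bigl(-2x,\ q(x)\bigr).
\end{equation}
If $y_0(p)=0$, the source is finite. So $q(x)=w$ and $\Phi=2\xi(\bS)-y_0w$, and both have order at least $m$. Moreover $\lambda_0=-1/a_0$ does not depend on $a_1,\dots,a_n$. By \eqref{termwise}, $-2\lambda x_i=\partial_i\Phi$ has order at least $m$ as well.
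\end{proof}

\begin{lem}\label{local}
On a normal pro-branch, $\val G-\val\Xi$ equals $h$ in case \textup{(1)} and $h'$ in case \textup{(2)}. In case \textup{(3)} it equals $\min(\omega,2)$, increased by $k''$ if $k=0$ and $c_0=1-\nu^{-2}$.
\end{lem}

\begin{proof}
\emph{Case} (1). By \eqref{derivatives}, $2\xi=\sum(\partial_{\ba}c_j)\lambda^{j-1}$. Together with \eqref{R} and the remarks following \eqref{expansion}, this gives, for every source,
\begin{equation}\label{valuations}
\val\xi=\begin{cases}k'-1&\text{if }k=0,\ c_0\in\CC,\\ k-1&\text{otherwise,}\end{cases}
\qquad
\val R=\begin{cases}k'&\text{if }k=1,\\ k&\text{otherwise.}\end{cases}
\end{equation}
Hence $\val R-\val\xi=h$.

\emph{Case} (2). Here $\val y_0=0$, so $\val B=\min(0,\val\xi)$ by \eqref{xi}. By \eqref{valuations}, $\val R-\val B$ equals $h$ if $k\le1$, and $k$ if $k>1$. By \eqref{G}, $\val(G-R)\ge2+\val B$. This proves the claim when $\val R-\val B<2$.

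Otherwise $(k,k')=(1,2)$ or $k\ge2$. Then $\val B=0$ and $\val G\ge2$, and we must show that $\val G=2$.
\begin{itemize}
\item Suppose $(k,k')=(1,2)$. The definition of $G$ gives $\val w\ge2$. Also $2B(\ba,\bS)$ and $\rho'$ have the same constant term $c_1\ne0$. The coefficient of $t$ in $G$ is $2\nu^2\lambda^2B(\ba,\bS)+2\lambda w$, which has valuation $2$.
\item Suppose $k\ge2$. Then $\val x\ge1$ by \eqref{xi}, and the coefficient of $\lambda^2$ in $G|_{t=0}$ is $c_2+(\nu^2-1)q(a)$. If it were zero, the first $n$ coordinates of $\xi$ would give $\lambda a-y_0x=(1-\nu^2)\lambda a+o(\lambda)$, that is, $x=\nu^2\lambda a+o(\lambda)$. The generic vector $a$ would then lie in the tangent cone of $X$ at $S$, which is impossible.
\end{itemize}

\emph{Case} (3). Here $w=1$, $y_0=\lambda a_0$, $q(y)=1+O(\lambda)$ and $\val B=-\omega$. Let $j=\val(\rho-q(y))$. If $j\le0$, the leading coefficient of $\Phi$ is homogeneous of nonzero degree $j-1$, so $\omega=2-j$ by \eqref{Phi}. If $j>0$, the same formula gives $\omega<2$. In both situations
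\[
\min(k,0)=\min(j,0)=\min(2-\omega,0).
\]
We have $G=\nu^2R+(\nu^2-1)\alpha^2$. If $k<0$, then $\val G=k$. If $k\ge0$, the constant term of $G$ is $\nu^2-1-\nu^2c_0$. So, unless $k=0$ and $c_0=1-\nu^{-2}$, we get $\val G=\min(k,0)$, and hence $\val G-\val B=\min(\omega,2)$.

In the remaining situation, $\omega=2$. With $\tilde\rho=\rho-c_0$, we compute
\[
G=\nu^2(\lambda\tilde\rho'-\tilde\rho)+\nu^2t\lambda(2\tilde\rho-\lambda\tilde\rho')+(\nu^2-1)t^2\lambda^2 .
\]
The exponents $1$ and $2$ occur in $\rho$, so $k''\le2$. The first term has valuation $k''$. The other two have valuation at least $\min(k''+1,2)\ge k''$. Thus $\val G-\val B=k''+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{count},
\[
\mclass_\nu(X,S)=-\sum_{p\in\Gamma}\ord_p\Xi-\sum_{p\in\Gamma}(\ord_pG-\ord_p\Xi).
\]
The first term is given by Lemma~\ref{degrees}. By Lemma~\ref{away}, the points with $\lambda\ne0$ add $d_0$ in case (1) and $2d_0$ in cases (2) and (3). By Lemma~\ref{local}, the points with $\lambda=0$ subtract the stated sums over normal pro-branches.
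\end{proof}

\appendix
\section{Normal pro-branches and Milnor numbers}

\begin{prop}\label{milnor}
Let $S$ be finite.
\begin{enumerate}
\item If a normal pro-branch tends to a finite point $x_*$, then $h'=\min(\val w,2)$. Moreover $h=h'$ if $x_*\ne S$, and $h=1$ if $x_*=S$.
\item Let $x_*$ be a finite smooth point of $X$ at which $w|_X$ vanishes and has an isolated critical point. Let $\mu,\mu'$ be as in Corollary~\ref{smooth}. Then exactly $\mu$ normal pro-branches tend to $x_*$, and the sum of their $h'$ is $\mu+\mu'$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $\val B=0$, $\rho\to q(x_*)$ and $\xi\to(-x_*,q(x_*))$. By \eqref{valuations} there are three possibilities. If $q(x_*)\ne0$, then $k=0$, $c_0\in\CC$ and $k'=1$. If $q(x_*)=0$ and $x_*\ne S$, then $k=1$. If $x_*=S$, then $k>1$. This gives the assertion on $h$, and in each case $h'=\min(\val(\lambda\rho'-\rho),2)$. Finally, $\lambda\rho'-\rho=\lambda^2B(\ba,\ba)-w$ by \eqref{R}.

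(2) Put $\bar\lambda=\lambda/(1+a_0\lambda)$. The normal pro-branches are the critical points on $X$ of $\varphi=w-2\bar\lambda\,a\cdot x$. This is a Morsification of $w|_X$, so $\mu$ of them tend to $x_*$. They parametrize the polar curve of $w|_X$ with respect to $a\cdot x$. By Teissier's formula \cite[Ch.~II, Prop.~1.2]{Teissier}, this curve has intersection number $\mu+\mu'$ with $\{w=0\}$ at $x_*$. In other words, $\sum\val w=\mu+\mu'$. By (1), it remains to check that $\val w\le2$ on each pro-branch.

Expand the critical value as $\varphi=\sum e_j(a)\bar\lambda^j$, with $e_j$ homogeneous of degree $j$. Then
\[
-2x=\sum(\nabla e_j)\bar\lambda^{j-1},\qquad w=\sum(1-j)e_j\bar\lambda^j .
\]
Since $x$ is bounded and $w\to0$, only exponents $j\ge1$ occur. Hence $\val w=1+\val(x-x_*)$. On $T_xX$ we have $dw=2\bar\lambda\,a\cdot dx$. As $d(w|_X)$ vanishes at $x_*$ and $a\cdot dx$ does not, $\val(x-x_*)\le1$.
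\end{proof}

\begin{thebibliography}{00}
\bibitem{ATR1} A.~Agrawal, Y.~Taguchi, S.~Ramalingam. \emph{Analytical forward projection for axial non-central dioptric and catadioptric cameras}. ECCV 2010.
\bibitem{ATR2} A.~Agrawal, Y.~Taguchi, S.~Ramalingam. \emph{Beyond Alhazen's problem: analytical projection model for non-central catadioptric cameras with quadric mirrors}. CVPR 2011.
\bibitem{Catanese} F.~Catanese. \emph{Caustics of plane curves, their birationality and matrix projections}. arXiv:1304.3861.
\bibitem{CT} F.~Catanese, C.~Trifogli. \emph{Focal loci of algebraic varieties I}. Comm. Algebra 28 (2000), 6017--6057.
\bibitem{Cayley} A.~Cayley. \emph{A memoir upon caustics}. Philos. Trans. Roy. Soc. London 147 (1857), 273--312.
\bibitem{Chasles} M.~Chasles. \emph{D\'etermination, par le principe des correspondances, de la classe de la d\'evelopp\'ee et de la caustique par r\'eflexion d'une courbe g\'eom\'etrique d'ordre $m$ et de classe $n$}. Nouv. Ann. Math. (2) 10 (1871), 97--104.
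\bibitem{DHOST} J.~Draisma, E.~Horobe\c{t}, G.~Ottaviani, B.~Sturmfels, R.~R.~Thomas. \emph{The Euclidean distance degree of an algebraic variety}. Found. Comput. Math. 16 (2016), 99--149.
\bibitem{GN} N.~Gon\c{c}alves, A.~C.~Nogueira. \emph{Projection through quadric mirrors made faster}. ICCV Workshops 2009.
\bibitem{JP} A.~Josse, F.~P\`ene. \emph{On the class of caustics by reflection of planar curves}. arXiv:1210.6551.
\bibitem{JPgeneric} A.~Josse, F.~P\`ene. \emph{Degree and class of caustics by reflection for a generic source}. arXiv:1301.1846.
\bibitem{JPsurfaces} A.~Josse, F.~P\`ene. \emph{On caustics by reflection of algebraic surfaces}. arXiv:1304.3883.
\bibitem{JPnormal} A.~Josse, F.~P\`ene. \emph{Normal class and normal lines of algebraic hypersurfaces}. arXiv:1402.7266.
\bibitem{MT} L.~Maxim, M.~Tib\u{a}r. \emph{Euclidean distance degree and limit points in a Morsification}. arXiv:2210.06022.
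\bibitem{OS} G.~Ottaviani, L.~Sodomaco. \emph{The distance function from a real algebraic variety}. arXiv:1807.10390.
\bibitem{Piene} R.~Piene. \emph{Polar varieties revisited}. arXiv:1601.03661.
\bibitem{Rydell} F.~Rydell. \emph{Caustics by refraction of circles and lines}. arXiv:2402.00475.
\bibitem{Teissier} B.~Teissier. \emph{Cycles \'evanescents, sections planes et conditions de Whitney}. Ast\'erisque 7--8 (1973), 285--362.
\end{thebibliography}

\end{document}
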